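# Learning interaction kernels in Langevin systems from positions alone: minimax rates at every observation gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inference of the interaction kernel of a second-order stochastic system of particles whose velocities are hidden. Positions are recorded with time gap $\Delta$ along $M$ independent trajectories of length $T$. The noise is degenerate and the observed process is not Markov. For periodic systems and kernels of Hölder regularity $s\ge3$, we prove that the minimax mean squared error is of order
$$\Big(\frac1{MT}\Big)^{\frac{2s}{2s+1}}+\Big(\frac{\Delta}{MT}\Big)^{\frac{2s}{2s+2}}+\Big(\frac{\Delta^{5/2}}{MT}\Big)^{\frac{2s}{2s+3}},$$
uniformly in $M\ge1$, $T\ge1$ and $\Delta\le1$. There is no logarithmic loss, no discretization floor and no coercivity assumption. The exponents do not depend on the dimension of the state space. As $\Delta$ grows, the difficulty passes from that of regression, through that of tomography, to that of differentiating a density. We obtain the same three regimes for Langevin dynamics in a general periodic potential.

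## 1 Introduction

Consider $N$ particles in $\mathbb R^d$ subject to inertia, friction and random forcing:
$$dx_i=v_i\,dt,\qquad dv_i=\Big(\frac1N\sum_{j\ne i}\phi(|r_{ij}|)\,r_{ij}-\gamma v_i\Big)dt+\sigma\,dW_i .\tag{1.1}$$
The constants $\gamma,\sigma>0$ are known and the $W_i$ are independent Brownian motions. The vector $r_{ij}$ is the shortest representative of $x_j-x_i$ modulo $2\pi\mathbb Z^d$, and $\phi$ is the unknown *interaction kernel*. With $n=dN$, this is the Langevin equation in $\mathbb R^n$
$$dX_t=v_t\,dt,\qquad dv_t=(F(X_t)-\gamma v_t)\,dt+\sigma\,dW_t,\qquad F=-\nabla V,\tag{1.2}$$
for the periodic potential $V_\phi=\frac1{2N}\sum_{i\ne j}\Phi(|r_{ij}|)$, where $\Phi'(r)=\phi(r)r$. Such equations are basic in molecular dynamics and in models of collective motion. Experiments usually record positions only.

Nonparametric learning of interaction kernels was developed in [18]. For first-order stochastic systems, Lu, Maggioni and Tang [17] obtained the one-dimensional regression rate up to a logarithm, under a coercivity condition and with an additional error of order $\Delta^{1/2}$. They left open the case of Langevin systems with degenerate noise and unobserved velocities, as well as rates in $MT$. Coercivity was proved for a class of first-order systems in [16], and sharp rates for a static regression model in [24]. Deterministic second-order systems with observed velocities are treated in [19].

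For kinetic diffusions, nonparametric results use continuous observations [5, 6], or positions observed with a gap that vanishes fast enough [3, 4]. Parametric methods for hidden velocities appear in [2, 7, 9]. Minimax rates at a fixed gap go back to [11], for scalar elliptic diffusions. To our knowledge, the dependence of the optimal error on $\Delta$ has not been determined for (1.2), even for $n=1$.

Our goal is to determine it. The data are the positions $X^{(m)}_{l\Delta}\in\mathbb R^n$, not reduced modulo the period, for $0\le l\le L=T/\Delta$ and $1\le m\le M$.

### 1.1 Overview of the main results

Let $\beta=2\gamma/\sigma^2$.

**Assumption 1.1.** The trajectories are independent. The initial velocity has law $\mathcal N(0,\beta^{-1}I)$ and is independent of $X_0$. The initial position has a density $\nu$ on $[0,2\pi)^n$ with $K_0^{-1}\le\nu\le K_0$.

The density $\nu$ is unknown and need not be smooth. The choice $\nu=\pi_V\propto e^{-\beta V}$ gives a system *at equilibrium*. We consider two classes $\mathcal C$ of potentials, each with an effective dimension $d_*$.

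- **Interaction kernels** ($d_*=1$): all $V_\phi$ with $\phi$ even, supported in $[-R,R]$ for a fixed $R<\pi$, and $\|\phi\|_{C^s(\mathbb R)}\le S$.
- **General potentials** ($d_*=n$): all periodic $V$ with $\|V\|_{C^{s+1}}\le S$.

The loss is the squared $L^2$ error of the force. For kernels it is equivalent to the loss of [17]; see (2.2).

**Theorem 1.2 (Minimax rate).** *Let $s\ge3$. For both classes, and all $M\ge1$, $T\ge1$, $0<\Delta\le1$ with $T/\Delta\in\mathbb N$,*
$$\inf_{\widehat V}\sup_{V\in\mathcal C,\,\nu}\mathbb E\|\nabla\widehat V-\nabla V\|_{L^2}^2\asymp\mathcal R:=\Big(\frac1{MT}\Big)^{\frac{2s}{2s+d_*}}+\Big(\frac{\Delta}{MT}\Big)^{\frac{2s}{2s+d_*+1}}+\Big(\frac{\Delta^{5/2}}{MT}\Big)^{\frac{2s}{2s+d_*+2}}.$$
*The lower bound also holds for each fixed known $\nu$, and at equilibrium. The constants depend only on $s,S,R,d,N,\gamma,\sigma,K_0$.*

For kernels, the three regimes are as follows.

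| Observation gap | Minimax risk | Derivatives lost |
|---|---|---|
| $\Delta\le(MT)^{-1/(2s+1)}$ | $(MT)^{-2s/(2s+1)}$ | $0$ |
| $(MT)^{-1/(2s+1)}\le\Delta\le(MT)^{-1/(3s+2)}$ | $(\Delta/MT)^{s/(s+1)}$ | $1/2$ |
| $(MT)^{-1/(3s+2)}\le\Delta\le1$ | $(\Delta^{5/2}/MT)^{2s/(2s+3)}$ | $1$ |

The continuous-time rate is attainable exactly when $\Delta\lesssim(MT)^{-1/(2s+1)}$. One long trajectory is worth as much as many short ones of the same total duration. With a budget of $K=ML$ frames, the best possible risk is $K^{-s/(s+1)}$, attained precisely for $K^{-1/(2s+2)}\lesssim\Delta\lesssim K^{-1/(3s+3)}$.

The proof rests on the fact that the information per unit time about a force of wavenumber $k$ is of order $1/w(k)$, where
$$w(k)=1+\Delta k+\Delta^{5/2}k^2 .$$
Heuristically, the force is averaged along a nearly straight chord between observations. Only a fraction $1/(k\Delta)$ of the chords are slow enough, along the wave vector, to feel it. This costs half a derivative, as in tomography [15] and velocity averaging [12]. A special role of small velocities was also found in [5]. When $1/k$ is below the size $\Delta^{3/2}$ of the random deviations from the chord, a full derivative is lost.

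### 1.2 Notation and outline

The torus $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ carries normalized Lebesgue measure, with $L^2$ norm $\|\cdot\|$. For $f=\sum_\xi f_\xi e^{i\xi\cdot x}$ we put
$$\|f\|_r^2=\sum_{\xi\neq0}|\xi|^{2r}|f_\xi|^2,\qquad [f]_k=k^2\|f\|_{-1}+k^{-1}\|f\|_2 .$$
Potentials are normalized to have mean zero. The set $\mathcal B$ consists of those with $W^{4,\infty}$ norm at most $S_0$, where $S_0$ is fixed in Lemma 2.1. Constants $c,C$, and those implicit in $\lesssim$, depend only on the parameters listed in Theorem 1.2. We write
$$\eta=\Delta^{1/2},\qquad \ell=\Delta^{3/2},\qquad \tau_t=|1-t/\Delta|,\qquad z_t=(X_t\bmod2\pi,\ v_t).$$

Section 2 constructs the estimator, and Section 3 analyzes it at equilibrium. Section 4 treats general initial positions and proves the lower bound. Facts from approximation theory are in the appendix.

## 2 Nonparametric inference of the interaction kernel

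### 2.1 Dynamics-adapted measures

Let $\mathbb P_V$ be the law of (1.2) started from the invariant measure $\mu_V=\pi_V\otimes\mathcal N(0,\beta^{-1}I)$. Under $\mathbb P_V$ the position process on the torus is reversible in time. We use the hypocoercivity estimate of [8], in the form of [21, Theorem 1]: the semigroup of $z_t$ satisfies
$$\|P_tf-\mu_V(f)\|_{L^2(\mu_V)}\le Ce^{-ct}\|f-\mu_V(f)\|_{L^2(\mu_V)}.\tag{2.1}$$
The constants depend on $V$ only through the Poincaré constant of $\pi_V$ and a bound on $\nabla^2V$. They are therefore uniform over smooth $V\in\mathcal B$, and over $\mathcal B$ by approximation.

Under Assumption 1.1, the density of $z_t$ relative to $\mu_V$ stays between two positive constants, since $\mu_V$ is invariant. Fix $R'\in(R,\pi)$. The time-averaged law $\rho_T$ of the pairwise distances then has density comparable to $r^{d-1}$ on $[0,R']$. For a kernel $\psi$ supported in $[-R',R']$,
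$$\|V_\psi\|_1^2=C_{N,d}\int_0^{R'}\psi(r)^2r^{d+1}dr\asymp\int|\psi(r)r|^2\rho_T(dr).\tag{2.2}$$
Indeed, under Lebesgue measure and for fixed $i$, the vectors $\psi(|r_{ij}|)r_{ij}$ are independent and centered. The last expression in (2.2) is the loss used in [17].

Our reference measure is $\mathbb P_0$, the law for $V=0$. Put $B_t=\sigma^{-1}(v_t-v_0+\gamma(X_t-X_0))$ and $a(t)=\gamma^{-1}(1-e^{-\gamma t})\mathbf 1_{t\ge0}$. Then
$$X_t=X_0+a(t)v_0+\sigma\int_0^ta(t-t')\,dB_{t'} .$$
Under $\mathbb P_0$, the process $B$ is a Brownian motion, $X_0$ is uniform, and $X_0,v_0,B$ are independent. By Girsanov's theorem, the density of $\mathbb P_V$ on $[0,t]$ is $\pi_V(X_0)\Lambda_t$, where
$$\Lambda_t=\exp\Big(\sigma^{-1}\int_0^tF(X)\cdot dB-\tfrac12\sigma^{-2}\int_0^t|F(X)|^2dt'\Big).$$
We write $\Lambda=\Lambda_{2\Delta}$. We denote by $D_t$ the Malliavin derivative with respect to $B$, and use the duality $\mathbb E_0[Q\int g\cdot dB]=\int\mathbb E_0[D_tQ\cdot g_t]\,dt$ for adapted $g$ [20].

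### 2.2 Hypothesis spaces

**Lemma 2.1.** *There are constants $S_0,k_0$ such that $\mathcal C\subset\mathcal B$ and the following hold for integers $k\ge k_0$.*

*(a) There is a linear space $E_k$ of potentials with $\dim E_k\lesssim k^{d_*}$, on which $\|G\|_2\lesssim k\|G\|_1$. Each $V\in\mathcal C$ is within $Ck^{-s}$ of $E_k\cap\mathcal B$ in $\|\cdot\|_1$. For the kernel class, $E_k$ consists of potentials $V_\psi$.*

*(b) There is $\mathcal C_k\subset\mathcal C$ with $\log|\mathcal C_k|\lesssim k^{d_*}$ such that $\min_{U\in\mathcal C_k}[V-U]_k\lesssim k^{-s}$ for all $V\in\mathcal C$.*

*(c) There are $\asymp k^{d_*}$ potentials $H^j$ with orthogonal gradients and $\|H^j\|_1\asymp[H^j]_k\asymp k^{-s-d_*/2}$, such that $\sum_j\omega_jH^j\in\mathcal C$ whenever all $\omega_j\in[0,1]$.*

The proof is in the appendix. To obtain rates, we take the least $k\ge k_0$ with $k^{2s+d_*}w(k)\ge MT$. Then
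$$k^{-2s}\asymp\frac{k^{d_*}w(k)}{MT}\asymp\mathcal R.\tag{2.3}$$

### 2.3 The chord estimator

The following second difference eliminates the hidden velocity:
$$A=\frac{X_{2\Delta}-(1+e^{-\gamma\Delta})X_\Delta+e^{-\gamma\Delta}X_0}{\sigma\ell}=\int_0^{2\Delta}b(t)\,dB_t .$$
Here $\ell b(t)=a(2\Delta-t)-(1+e^{-\gamma\Delta})a(\Delta-t)\asymp\min(t,2\Delta-t)$. We also set
$$\alpha(t)=\sigma\int_0^ta(t-t')b(t')\,dt'\asymp t^3/\ell .$$

For $\xi\in\mathbb Z^n\setminus\{0\}$, let $\theta_\xi=(2+\ell|\xi|)^{-1}$ and $\varepsilon_\xi=(1+\theta_\xi|\xi|\Delta)^{-1}$. Note that $\varepsilon_\xi\ge\eta/2$. We average a plane wave along a piece of the chord from $X_\Delta$ to $X_0$:
$$Y^{(p)}_\xi=\frac1{\theta_\xi}\int_0^{\theta_\xi}(1-\theta)^pe^{i\xi\cdot((1-\theta)X_\Delta+\theta X_0)}d\theta,\qquad Y_\xi=Y_\xi^{(0)}.$$
Only integers $|p|\le5$ will occur. With $\hat\xi=\xi/|\xi|$, define
$$Z_\xi=(\hat\xi\cdot A)\,Y_\xi-i\alpha(\Delta)|\xi|\,Y^{(1)}_\xi,\qquad r_\xi=\sigma^{-1}\mathbb E_0\Big[Z_\xi\int_0^{2\Delta}e^{-i\xi\cdot X_t}\,\hat\xi\cdot dB_t\Big].$$
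Derivative corrections of the kind appearing in $Z_\xi$ are used at high frequency in [2]. The chord average is what gives the optimal variance here. Lemma 3.5 computes $r_\xi$ and shows that it is positive.

Fix a small constant $\Delta_0$ and a large constant $\kappa$, both chosen in Section 3. For real $u\in L^2$ of mean zero, put
$$Z[u]=\sum_{\xi\ne0}\frac{i\beta u_\xi}{|\xi|r_\xi}Z_\xi\quad\text{if }\Delta\le\Delta_0,\qquad Z[u]=u(X_0)\quad\text{if }\Delta>\Delta_0 .$$
The series is real and converges in mean square, by (3.4) below. It is an approximately unbiased estimator of $\int u\,\pi_V$.

Let $\mathcal JG=\operatorname{div}\nabla G-\kappa G$ and $\mathcal M(U,G)=\mathbb E_UZ[\mathcal JG]$. Let $\widehat{\mathcal M}(G)$ be the average of $Z[\mathcal JG]$ over all trajectories and all available time shifts by multiples of $\Delta$.

Take a finite-dimensional space $E\subset H^2$ of potentials and a nonempty closed convex set $\mathcal H\subset E\cap\mathcal B$. The estimator is the element $\widehat V\in\mathcal H$ satisfying
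$$\widehat{\mathcal M}(U-\widehat V)\le\mathcal M(\widehat V,U-\widehat V)\qquad\text{for all }U\in\mathcal H.\tag{2.4}$$
This matches observed and model moments, as in indirect inference [13]. The model moments involve only simulating (1.2) at equilibrium over two gaps.

## 3 Learning theory: systems at equilibrium

### 3.1 Identifiability and coercivity

The next two propositions are proved in Section 3.3.

**Proposition 3.1 (Variance).** *If $\Delta_0$ is small enough, then for $V\in\mathcal B$ and $G\in H^2$ of mean zero,*
$$\operatorname{Var}_V\widehat{\mathcal M}(G)\lesssim\frac1{MT}\sum_\xi w(|\xi|)|\xi|^2|G_\xi|^2 .$$

**Proposition 3.2 (Small Lipschitz constant of the bias).** *For $\Delta\le\Delta_0$ and $U,V\in\mathcal B$,*
$$\Big|\mathbb E_VZ[u]-\mathbb E_UZ[u]-\int u\,(\pi_V-\pi_U)\Big|\le C\Delta^{1/4}\|u\|_{-1}\|V-U\|_1,$$
*where $C$ does not depend on $\Delta_0$. For $\Delta>\Delta_0$ the left side is zero.*

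**Proposition 3.3 (Coercivity).** *For suitable $\kappa$ and $\Delta_0$, all $\Delta\le1$ and all $U,V\in\mathcal B$,*
$$\mathcal M(V,V-U)-\mathcal M(U,V-U)\ge c\|V-U\|_1^2,$$
$$|\mathcal M(V,G)-\mathcal M(U,G)|\le C\|V-U\|_1\|G\|_1 .$$

*Proof.* Let $H=V-U$. Along the segment from $U$ to $V$, the Gibbs density $\pi$ has derivative $\dot\pi=-\beta(H-\pi(H))\pi$. Therefore $\|\dot\pi\|_1\lesssim\|H\|_1$, and
$$\int\mathcal JH\,\dot\pi=\beta\int|\nabla H|^2\pi+\beta\int(H-\pi(H))\nabla H\cdot\nabla\pi+\kappa\beta\operatorname{Var}_\pi H .$$
The right side is at least $c\|H\|_1^2-C\|H\|\|H\|_1+c\kappa\|H\|^2$, which is $\gtrsim\|H\|_1^2$ for large $\kappa$. Integrate along the segment and apply Proposition 3.2, using $\|\mathcal JG\|_{-1}\le(1+\kappa)\|G\|_1$. Both claims follow when $\Delta_0$ is small. ∎

The positivity of the term $\operatorname{Var}_\pi H$ is the convexity behind Henderson's uniqueness theorem [14].

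### 3.2 Rate of convergence of the estimator

**Theorem 3.4 (Oracle inequality).** *Problem (2.4) has a unique solution. Let $(G^j)$ be a basis of $E$ that is orthonormal for $\|\cdot\|_1$. At equilibrium, for every $V\in\mathcal B$,*
$$\mathbb E_V\|\widehat V-V\|_1^2\lesssim\inf_{U\in\mathcal H}\|U-V\|_1^2+\frac1{MT}\sum_j\sum_\xi w(|\xi|)|\xi|^2|G^j_\xi|^2 .$$
*With $\mathcal H=E_k\cap\mathcal B$ and $k$ as in (2.3), the risk over $\mathcal C$ is $\lesssim\mathcal R$.*

*Proof.* Let $\Psi(U),\widehat\Psi\in E$ represent $\mathcal M(U,\cdot)$ and $\widehat{\mathcal M}$ in the Hilbert space $(E,\|\cdot\|_1)$. By Proposition 3.3, with its constants $c,C$, the map
$$U\mapsto\operatorname{Proj}_{\mathcal H}\big(U+cC^{-2}(\widehat\Psi-\Psi(U))\big)$$
is a contraction of $\mathcal H$. Its fixed points are exactly the solutions of (2.4). In particular, iterating it converges to $\widehat V$ at a geometric rate independent of $E$ and $\Delta$.

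For $U\in\mathcal H$, coercivity and (2.4) give
$$c\|U-\widehat V\|_1^2\le\mathcal M(U,U-\widehat V)-\widehat{\mathcal M}(U-\widehat V)\le\big(C\|U-V\|_1+\|\Psi(V)-\widehat\Psi\|_1\big)\|U-\widehat V\|_1 .$$
Since $\mathbb E_V\|\Psi(V)-\widehat\Psi\|_1^2=\sum_j\operatorname{Var}_V\widehat{\mathcal M}(G^j)$, Proposition 3.1 yields the oracle inequality.

Finally, $w(|\xi|)\le w(k)(1+|\xi|^2/k^2)$. By Lemma 2.1(a),
$$\operatorname{Var}_V\widehat{\mathcal M}(G)\lesssim\frac{w(k)}{MT}\|G\|_1^2\qquad(G\in E_k).\tag{3.1}$$
The last claim now follows from (2.3). ∎

### 3.3 Proof of the variance and bias bounds

Time integrals in this subsection are over $[0,2\Delta]$. Spatial derivatives of $Y_\xi^{(p)}$ are taken with respect to $X_\Delta$.

**Lemma 3.5.** *We have $\mathbb E_0[Z_\xi\mid z_0]=0$, $r_\xi\gtrsim\eta\varepsilon_\xi$, and*
$$\mathbb E_0\big[e^{\beta|v_0|^2/4}|Y_\xi^{(p)}|^2\bigm|X_0,B\big]\lesssim\varepsilon_\xi .\tag{3.2}$$
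*For $\Delta\le\Delta_0$, a trigonometric polynomial $u$ of mean zero, and a smooth periodic $f$,*
$$\frac1{\beta\sigma}\int\mathbb E_0\big[D_tZ[u]\cdot\nabla f(X_t)\big]dt=\int_{\mathbb T^n}uf.\tag{3.3}$$

*Proof.* The variable $Z_\xi$ is the Skorokhod integral of $b(t)\hat\xi\,Y_\xi$, so it is centered given $z_0$. Applying duality twice gives
$$r_\xi=\frac1{\sigma\theta_\xi}\int_0^{\theta_\xi}\!\!\int\big[b(t)+\sigma(1-\theta)|\xi|^2a(\Delta-t)\alpha(t)\big]e^{-|\xi|^2\Sigma(\theta,t)/2}\,dt\,d\theta,$$
where $\Sigma(\theta,t)$ is the variance of one coordinate of $(1-\theta)X_\Delta+\theta X_0-X_t$. The integrand is nonnegative.

For $t\le\Delta$, this vector is $\int_t^\Delta v-\theta\int_0^\Delta v$. Comparing $v$ with $v_\Delta$ gives
$$\Sigma\lesssim(\tau_t-\theta)^2\Delta^2+(\tau_t+\theta)^2\ell^2 .$$
Restrict to $t\le\Delta$, $\theta\ge\theta_\xi/2$ and $\theta-\theta_\xi\varepsilon_\xi/4\le\tau_t\le\theta$. There $|\xi|^2\Sigma\lesssim1$, and the bracket is $\gtrsim\eta^{-1}(1+\ell^2|\xi|^2\theta_\xi)$. Hence
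$$r_\xi\gtrsim\eta\varepsilon_\xi(\theta_\xi+\ell^2|\xi|^2\theta_\xi^2)\gtrsim\eta\varepsilon_\xi .$$

Integration by parts in $\theta$ gives $|Y_\xi^{(p)}|\lesssim\min\{1,(\theta_\xi|\xi\cdot(X_\Delta-X_0)|)^{-1}\}$. The increment $X_\Delta-X_0$ is $a(\Delta)v_0$ plus a function of $B$. Integrating in $v_0$ proves (3.2).

For (3.3), averaging over $X_0$ pairs $Z_\xi$ only with the mode $-i\xi f_{-\xi}e^{-i\xi\cdot x}$ of $\nabla f$. By the definition of $r_\xi$, the left side is $\sum u_\xi f_{-\xi}$. ∎

*Proof of Proposition 3.1.* By (2.1), the variance of $\sum_{l<L}g(z_{l\Delta})$ is $\lesssim(L/\Delta)\|g\|^2_{L^2(\mu_V)}$. This settles the case $\Delta>\Delta_0$, where $w(k)\gtrsim k^2$.

Let $\Delta\le\Delta_0$ and $B^*=\sup_{t\le2\Delta}|B_t|$. Pathwise integration by parts gives
$$\Big|\int F(X)\cdot dB\Big|\lesssim B^*\big(1+\Delta(|v_0|+B^*)\big).$$
So $\pi_V(X_0)\Lambda\le C\exp(CB^{*2}+C\Delta^2|v_0|^2)$. This weight does not depend on $X_0$, so the $Z_\xi$ are orthogonal with respect to it. For small $\Delta_0$, we integrate first in $v_0$ using (3.2), and then in $B$. For $V\in\mathcal B$, including $V=0$, this gives
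$$\mathbb E_VZ[u]^2\lesssim\sum_\xi\frac{|u_\xi|^2(1+\ell|\xi|)^2}{|\xi|^2\Delta\,\varepsilon_\xi}\lesssim\frac1\Delta\sum_\xi\frac{w(|\xi|)}{|\xi|^2}|u_\xi|^2=:\Omega .\tag{3.4}$$

Let $g(z)=\mathbb E_V[Z[u]\mid z_0=z]$. By Lemma 3.5, $g(z_0)=\mathbb E_0[Z[u](\Lambda-1)\mid z_0]$. Since $F$ is bounded, $\mathbb E_0[(\Lambda-1)^2\mid z_0]\lesssim\Delta$. Hence $\|g\|_{L^2(\mu_V)}^2\lesssim\Delta\Omega$.

Let $Z_l$ be $Z[u]$ shifted by time $l\Delta$. The variables $Z_l-g(z_{l\Delta})$ are martingale differences along even $l$, and along odd $l$. Therefore
$$\operatorname{Var}_V\sum_{l\le L-2}Z_l\lesssim L\Omega+(L/\Delta)\Delta\Omega\lesssim L\Omega .$$
Divide by $M(L-1)^2$ and take $u=\mathcal JG$. ∎

The bias bound must hold at arbitrarily high frequencies, where the Cauchy–Schwarz inequality loses a derivative. We recover it by integrating by parts on path space.

A *shift* is a deterministic path $\delta$ on $[0,2\Delta]$ with $\delta(0)=\delta'(0)=0$, such that $\delta'$ has total variation at most $\eta$. It perturbs $(X,v)$ in the direction $(\delta,\delta')$. We write $Q=O_m(K)$ if the functional $Q$, and its derivatives of order at most $m$ along shifts, have conditional $L^p(\mathbb P_0)$ norms at most $C_pK$ given $X_t\bmod2\pi$. This is required for all $p<\infty$, uniformly in $t$, in the conditioning value and in the shifts. By Hölder's inequality, $O_m(K)O_m(K')=O_m(KK')$.

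**Lemma 3.6.** *Let $V\in\mathcal B$ be smooth and $\pi=\pi_V$. Then:*

- *$F(X_t)$, $\pi(X_t)$ and $v_t$ are $O_3(1)$;*
- *$\int g\,dB=O_3(\eta\|g\|_\infty)$ for deterministic $g$;*
- *$\pi(X_0)-\pi(X_t)$ and $\Lambda_t-1$ are $O_3(\eta)$;*
- *$D_t\Lambda=O_2(1)$.*

*Proof.* Under $\mathbb P_0$, the velocity is a stationary Ornstein–Uhlenbeck process independent of $X_t\bmod2\pi$. Shifts satisfy $|\delta|\le2\ell$. This gives all the claims not involving $\Lambda$.

Since $X$ is $C^1$, the integral in $\log\Lambda_t$ is a pathwise Stieltjes integral. Thus $\log\Lambda_t$ and its first three derivatives are sums of two kinds of terms. The first kind is bounded by $C(\eta+\Delta\sup|v|)$. The second has the form $I=\int G(t',X_{t'})\cdot dv_{t'}$ with $|G|\le C$.

Split $I$ at the conditioning time. The later part is an Itô integral against $v$. The earlier part is an Itô integral against the time reversal of $v$, which is again an Ornstein–Uhlenbeck process. Hence $|I|/\eta$ has bounded conditional exponential moments of every order. It follows that $\Lambda_t-1=O_3(\eta)$.

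Finally, each component of $\eta D_t$ is a bounded multiple of the derivative along a shift. ∎

For a polynomial $q$ with $q(0)=q'(0)=0$, let $\partial$ be the derivative along $\delta(t)=\ell q(t/\Delta)$ in one coordinate. Gaussian integration by parts gives
$$\mathbb E_0[\partial Q\mid z_0]=\mathbb E_0[QI_q\mid z_0],\qquad I_q=\sigma^{-1}\int(\delta''+\gamma\delta')\,dB=O_3(\|q\|_{C^2[0,2]}).\tag{3.5}$$
For a finite sum $y=\sum y_\xi Y^{(p)}_\xi$, put $|y|_*^2=\sum|y_\xi|^2\varepsilon_\xi$.

**Lemma 3.7 (Averaging estimate).** *Let $m\in\{0,1,2\}$, $y=\sum y_\xi Y_\xi$ and $f\in L^2(\mathbb T^n)$. There is a function $K(t)$ such that, for every $Q=O_{m+1}(1)$,*
$$\big|\mathbb E_0[(\ell\nabla)^my\ f(X_t)\,Q]\big|\lesssim K(t),\qquad\int\tau_t^{(m-1)_+}K(t)\,dt\lesssim\Delta\,|y|_*\|f\| .$$

*Proof.* Orthogonality, (3.2) and the Cauchy–Schwarz inequality give, for any superscript $p$,
$$|\mathbb E_0[y\,f(X_t)Q]|\lesssim|y|_*\|f\|\qquad\text{if }Q=O_0(1).\tag{3.6}$$
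This settles $m=0$. Let $m\ge1$ and $x_*=t/\Delta\neq1$. We use (3.5) with the polynomials
$$q_1=x^2,\qquad q_2=\frac{x^2(x-x_*)}{1-x_*},\qquad q_3=\frac{x^2}{x_*^2},\qquad q_4=\frac{x^2(x-1)}{x_*^2(x_*-1)} .$$
The first two move $X_\Delta$ by $\ell$, and $q_2$ fixes $X_t$. The last two move $X_t$ by $\ell$, and $q_4$ fixes $X_\Delta$.

For $t\le\Delta/2$, integrating by parts $m$ times with $q_2$ allows $K(t)=|y|_*\|f\|$.

For $t>\Delta/2$, decompose $y=\sum y_j$ and $f=\sum f_{j'}$ over $j,j'\in\{1,2,4,\dots\}$. Block $1$ contains the frequencies $\ell|\xi|\le1$, and block $j>1$ those with $j/2<\ell|\xi|\le j$. We claim that
$$\big|\mathbb E_0[(\ell\nabla)^my_j\ f_{j'}(X_t)Q]\big|\lesssim j^m\Big(\frac{\min(j,j',1/\tau_t)}{\max(j,j')}\Big)^{m+1}|y_j|_*\|f_{j'}\| .\tag{3.7}$$
The derivatives $(\ell\nabla)^m$ cost $j^m$ in $|\cdot|_*$. The case $j=j'=1$ is (3.6).

Suppose $j\ge j'$ and $j>1$. Since $\nabla Y_\xi^{(p-1)}=i\xi Y_\xi^{(p)}$, a sum in block $j$ is $\ell\operatorname{div}$ of a vector of such sums, whose norm is smaller by a factor $\asymp j$. Integrating by parts with $q_1$ costs $Cj'$. Doing so with $q_2$ costs $C/\tau_t$. Either choice produces terms of the same form and uses one derivative of $Q$. Repeating $m+1$ times and applying (3.6) proves (3.7).

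If $j'>j$, write $f_{j'}$ as a divergence instead. Then $q_3$ costs $Cj$ and $q_4$ costs $C/\tau_t$, and (3.7) follows in the same way.

Let $K(t)$ be the sum of the right sides of (3.7). For $\mu\ge1$ we have $\int_0^1\tau^{m-1}\min(\mu,1/\tau)^{m+1}d\tau\le2\mu$. So the weighted integral of $K$ over $t>\Delta/2$ is at most
$$C\Delta\sum_{j,j'}\frac{\min(j,j')}{\max(j,j')}|y_j|_*\|f_{j'}\|\lesssim\Delta|y|_*\|f\|,$$
by Schur's test. ∎

*Proof of Proposition 3.2.* By (3.4) and mollification, we may take $u$ to be a trigonometric polynomial and the potentials to be smooth. Since $\mathcal B$ is convex, it suffices to bound the derivative of $\mathbb E_VZ-\int u\pi_V$ in a direction $H$, where $Z=Z[u]$.

Write $h=-\nabla H$, $\pi=\pi_V$ and $\Gamma=\pi(X_0)\Lambda$, and let $\dot\pi$ be the derivative of $\pi$. The derivative of $\mathbb E_VZ$ is
$$\mathbb E_0[Z\dot\pi(X_0)\Lambda]+\sigma^{-1}\mathbb E_0\Big[Z\,\Gamma\Big(\int h\cdot dB-\sigma^{-1}\int h\cdot F\,dt\Big)\Big].$$
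Since $Z$ is centered given $z_0$, the factor $\Lambda$ in the first term can be replaced by $\Lambda-1=\sigma^{-1}\int\Lambda_tF\cdot dB$. Apply duality to both terms. Then subtract (3.3) with $f=\dot\pi$, noting that $\nabla\dot\pi=\beta(\dot\pi F+\pi h)$. The derivative to be bounded is $\sigma^{-1}\int\mathbb E_0[T_1+T_2+T_3+T_4]\,dt$, where
$$\begin{aligned}
T_1&=D_tZ\cdot h(X_t)\,(\Gamma-\pi(X_t)),\\
T_2&=D_tZ\cdot F(X_t)\,(\Lambda_t-1)\,\dot\pi(X_t),\\
T_3&=Z\,h(X_t)\cdot(D_t\Gamma-\sigma^{-1}\Gamma F(X_t)),\\
T_4&=-D_tZ\cdot F(X_t)\,\Lambda_t\int_0^tv_{t'}\cdot\nabla\dot\pi(X_{t'})\,dt'.
\end{aligned}$$

We have $Z=A\cdot y-\alpha(\Delta)\operatorname{div}y$, with $y=\sum i\beta u_\xi(|\xi|r_\xi)^{-1}\hat\xi\,Y_\xi$. Since $r_\xi\gtrsim\eta\varepsilon_\xi$ and $\varepsilon_\xi\gtrsim\eta$,
$$|y|_*\lesssim\eta^{-3/2}\|u\|_{-1}.$$
Moreover,
$$D_tZ=b(t)y+\sigma a(\Delta-t)\nabla\big(A\cdot y-\alpha(\Delta)\operatorname{div}y\big).$$
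Thus $Z$ is a sum of terms $O_3(1)(\ell\nabla)^my$ with $m\le1$. Likewise, $\eta D_tZ$ is a sum of terms $O_3(1)\tau_t^{(m-1)_+}(\ell\nabla)^my$ with $m\le2$, and $m=2$ occurs only for $t\le\Delta$.

By Lemma 3.6, the factors $\Gamma-\pi(X_t)$ and $F(X_t)(\Lambda_t-1)$ are $O_3(\eta)$. The last factor of $T_3$ is $O_2(1)$. Lemma 3.7 therefore bounds the contributions of $T_1,T_2,T_3$ by $C\Delta|y|_*\|H\|_1$.

For $T_4$, apply Lemma 3.7 at time $t'$ to the components of $\nabla\dot\pi$, and use $\tau_t\le\tau_{t'}$ for $t'\le t\le\Delta$. The integral in $t$ supplies a factor $\Delta$, so this contribution is $\lesssim\eta\Delta|y|_*\|H\|_1$.

The result follows because $\Delta\eta^{-3/2}=\Delta^{1/4}$. ∎

## 4 Learning theory: general initial positions and the lower bound

### 4.1 Information bounds

Let $\mathfrak h$ be the Hellinger distance, that is, the $L^2$ distance between square roots of densities. Write $\mathfrak h_\nu(U,V)$ for the distance between the laws of one observed trajectory under $U$ and $V$, with the same initial density $\nu$. Write $\mathfrak h_{\rm eq}(U,V)$ when each system starts at its own equilibrium.

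**Proposition 4.1 (Upper bound on information).** *For $U,V\in\mathcal B$ and $k\ge1$,*
$$\mathfrak h_\nu(U,V)+\mathfrak h_{\rm eq}(U,V)\lesssim\sqrt{T/w(k)}\;[V-U]_k .$$

We postpone the proof to Section 4.3.

**Proposition 4.2 (Lower bound on information).** *There is $c_0>0$ such that, if $U,V\in\mathcal C$, $k\ge k_0$ and $\mathfrak h_\nu(U,V)\le c_0$, then*
$$\|V-U\|_1\lesssim k^{-s}+\sqrt{w(k)/T}\;\mathfrak h_\nu(U,V).$$

*Proof.* We first show that $\mathfrak h_{\rm eq}\lesssim\mathfrak h_\nu$. Since $X_0$ is observed and $\pi_V\lesssim\nu$, we have $\mathfrak h_{\pi_V}\lesssim\mathfrak h_\nu$. Also $\mathfrak h_{\rm eq}\le\mathfrak h_{\pi_V}+\mathfrak h(\pi_U,\pi_V)$. It remains to bound the last term.

Let $J_V$ be the equilibrium law of $(X_0,X_T)$ on the torus, which is symmetric. Let $f=(\pi_V/\pi_U)^{1/2}$. The distance from $J_V$ to $f(x)^2J_U(dx,dx')$ is at most $\mathfrak h_{\pi_V}$. By symmetry, so is its distance to $f(x')^2J_U(dx,dx')$. Hence
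$$\mathbb E_U|f(X_0)-f(X_T)|^2\lesssim\mathfrak h_\nu^2 .$$
By (2.1) and $T\ge1$, there is a fixed integer $j$ with $\mathbb E_U|f(X_0)-f(X_{jT})|^2\ge\operatorname{Var}_{\pi_U}f$. Stationarity and the triangle inequality then give
$$\mathfrak h_\nu^2\gtrsim\operatorname{Var}_{\pi_U}f=1-\Big(\int\sqrt{\pi_U\pi_V}\Big)^2\ge\tfrac12\mathfrak h(\pi_U,\pi_V)^2 .$$
Thus $\mathfrak h_{\rm eq}\lesssim\mathfrak h_\nu$. Choose $c_0$ so that $\mathfrak h_{\rm eq}\le1/2$.

Let $H=V-U$. We may assume $\|H\|_1\ge Ck^{-s}$ with $C$ large. Choose $G\in E_k$ with $\|G-H\|_1\lesssim k^{-s}$. Then $\|G\|_1\le2\|H\|_1$, and Proposition 3.3 gives
$$m:=\mathcal M(V,G)-\mathcal M(U,G)\gtrsim\|H\|_1^2 .$$
Consider $\widehat{\mathcal M}(G)$ for a single equilibrium trajectory, with standard deviations $\varsigma_U,\varsigma_V$ under the two laws. The Cauchy–Schwarz inequality gives $m\le\mathfrak h_{\rm eq}(\varsigma_U+\varsigma_V+m)$. By (3.1), $m\lesssim\mathfrak h_\nu\sqrt{w(k)/T}\,\|H\|_1$, which proves the claim. ∎

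### 4.2 Proof of the main theorem

Take $k$ as in (2.3). Both estimators below take values in $\mathcal B$, so their losses are bounded.

**Upper bound for long trajectories.** Suppose $T\ge C_1\log(2M)$, with $C_1$ large. Discard the observations before time $T/2$ and use the estimator of Theorem 3.4. By (2.1) for the adjoint semigroup, the remaining data, taken modulo lattice translations, are within total variation $CMe^{-cT/2}\lesssim(MT)^{-1}$ of equilibrium data. The risk is therefore $\lesssim\mathcal R+(MT)^{-1}\lesssim\mathcal R$.

**Upper bound for short trajectories.** Suppose $T<C_1\log(2M)$. We use the $\rho$-estimator of Baraud and Birgé [1]. Given a finite family $\mathcal Q$ and $M$ independent observations from any law $P$, it selects $\widehat P\in\mathcal Q$ such that, for every $x>0$, with probability at least $1-e^{-x}$,
$$M\mathfrak h(P,\widehat P)^2\le C\Big(M\min_{P'\in\mathcal Q}\mathfrak h(P,P')^2+\log(2|\mathcal Q|)+x\Big).$$
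It uses only the likelihood ratios between members of $\mathcal Q$.

Apply it to the laws with potentials in $\mathcal C_k$ and the true initial density $\nu$. That density cancels from the ratios, so it need not be known. By Lemma 2.1(b), Proposition 4.1 and (2.3), the selected potential satisfies
$$M\mathfrak h_\nu(\widehat V,V)^2\lesssim\frac{MTk^{-2s}}{w(k)}+k^{d_*}+x\lesssim k^{d_*}+x$$
with probability at least $1-e^{-x}$. In this range $k^{d_*}\lesssim(MT)^{d_*/(2s+d_*)}=o(M)$. So the event $\mathfrak h_\nu(\widehat V,V)>c_0$ has probability $\lesssim e^{-cM}\lesssim(MT)^{-1}$. Proposition 4.2 yields
$$\mathbb E\|\widehat V-V\|_1^2\lesssim k^{-2s}+\frac{k^{d_*}w(k)}{MT}\asymp\mathcal R .$$

**Lower bound.** Consider the potentials $\sum_j\omega_jH^j$ of Lemma 2.1(c), with $\omega_j\in\{0,c_1\}$. Suppose two of them differ in one coordinate. By Proposition 4.1, the squared Hellinger distance between the laws of the full data is at most
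$$Cc_1^2\,\frac{MTk^{-2s-d_*}}{w(k)}\lesssim c_1^2 .$$
This holds for fixed $\nu$ and at equilibrium. For small $c_1$, Assouad's lemma [23, Theorem 2.12] shows that every procedure misidentifies a fixed fraction of the coordinates in worst-case expectation. By orthogonality, the risk is $\gtrsim k^{d_*}k^{-2s-d_*}\asymp\mathcal R$. ∎

### 4.3 Proof of Proposition 4.1

**Step 1: reduction to the score.** By mollification, assume the potentials are smooth. Let $H=V-U$, and let $\mathcal O$ be the $\sigma$-field of the observations. The Hellinger distance is at most half the integral, along the segment from $U$ to $V$, of the $L^2$ norm of the score. For fixed $\nu$, the score is
$$-\sigma^{-1}\mathbb E\Big[\int_0^T\nabla H(X_t)\cdot dW_t\Bigm|\mathcal O\Big].$$
As a function of the observations it does not depend on $\nu$. Up to a constant, we may thus compute its norm at equilibrium. For $\mathfrak h_{\rm eq}$, the initial law adds a term of norm $\lesssim\|H\|\le[H]_k/k\lesssim[H]_k/\sqrt{w(k)}$.

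For dyadic $J\ge1$, let $H_J$ contain the frequencies $J/2<|\xi|\le J$. We shall prove, for smooth $V\in\mathcal B$ and $h=\nabla H_J$, that
$$\mathbb E_V\Big|\mathbb E_V\Big[\int_0^Th(X_t)\cdot dW_t\Bigm|\mathcal O\Big]\Big|^2\lesssim\frac{T\|h\|^2}{w(J)}.\tag{4.1}$$
This suffices. Indeed, $w(J)$ and $J^2/w(J)$ are increasing, so
$$\sum_J\frac{\|\nabla H_J\|}{\sqrt{w(J)}}\le\frac1{\sqrt{w(k)}}\Big(k\sum_{J\le k}\|H_J\|+\sum_{J>k}\|\nabla H_J\|\Big)\lesssim\frac{[H]_k}{\sqrt{w(k)}} .$$

**Step 2: localization.** Extend the stationary process to $[-\Delta,T+\Delta]$. Take a Lipschitz function $\chi_0\ge0$, supported in $[-3/4,3/4]$, whose integer translates sum to one. Split the stochastic integral into
$$I_l=\int_0^T\chi_0(t/\Delta-l)\,h\cdot dW,\qquad0\le l\le L .$$
For $l$ of a given parity, enlarge $\mathcal O$ by revealing $(X,v)$ at the grid times of the other parity. This can only increase the norm of the conditional expectation. By the Markov property, the conditional expectation of $I_l$ then depends only on $X_{l\Delta}$ and on $(X,v)$ at the times $(l\pm1)\Delta$. These conditional expectations are martingale differences.

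After a time shift, it is therefore enough to prove
$$\mathbb E_V|\mathbb E_V[I\mid\mathcal G]|^2\lesssim\frac{\Delta\|h\|^2}{w(J)},\qquad I=\int_0^{2\Delta}\chi\,h\cdot dW,\tag{4.2}$$
where $\mathcal G=\sigma(X_0,v_0,X_\Delta,X_{2\Delta},v_{2\Delta})$. The cutoff $\chi$ is supported in $[\Delta/4,7\Delta/4]$ and has total variation $\lesssim1$.

**Step 3: Gaussian conditioning.** Given $z_0$, the field $\mathcal G$ is generated by the Wiener integrals of $a(\Delta-\cdot)$, $a(2\Delta-\cdot)$ and $a'(2\Delta-\cdot)$. Let $e_1,e_2,e_3$ be an orthonormal basis of their span in $L^2[0,2\Delta]$, and let $\Pi$ be the projection onto it. Rescaled to $[0,2]$, these three functions are linearly independent and depend continuously on $\gamma\Delta\in[0,\gamma]$. Hence $|e_j|\lesssim\eta^{-1}$ and $|e_j'|\lesssim\ell^{-1}$. Put
$$\zeta_j=\int e_j\,dB,\qquad \mathsf n(t)=\sum_je_j(t)\zeta_j,\qquad\varkappa(t)=\sigma\,(\Pi a(t-\cdot))(t),$$
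and $D_t^\perp=D_t-(\Pi D)_t$. We have $|\varkappa'|\lesssim1$ and $\varkappa(\Delta)=\sigma a(0)=0$. Therefore $|\varkappa(t)|\lesssim\Delta\tau_t$.

For a smooth functional $Q$,
$$\mathbb E_0\Big[Q\int\chi h\cdot dB\Bigm|\mathcal G\Big]=\int\chi\,\mathbb E_0\big[h(X_t)\cdot(Q\,\mathsf n(t)+D_t^\perp Q)-\varkappa(t)\,Q\operatorname{div}h(X_t)\bigm|\mathcal G\big]dt.\tag{4.3}$$
To verify this, multiply by a smooth function of $(z_0,\zeta)$ and apply duality. Then remove the derivative from that function by integrating by parts along the $e_j$.

Apply (4.3) with $Q=\chi=1$ and with $F$ in place of $h$. Jensen's inequality gives $\mathbb E_0[\Lambda\mid\mathcal G]\ge e^{-C(1+|\zeta|)}$. By Bayes' formula,
$$\mathbb E_V|\mathbb E_V[I\mid\mathcal G]|^2\lesssim\mathbb E_0\big[e^{C|\zeta|}\,|\mathbb E_0[\Lambda I\mid\mathcal G]|^2\big].\tag{4.4}$$
We split $\mathbb E_0[\Lambda I\mid\mathcal G]$ into the free term $\mathbb E_0[\int\chi h\cdot dB\mid\mathcal G]$ and a remainder.

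**Step 4: the free term.** Given $\mathcal G$, the vector $X_t$ is Gaussian with mean $X_0+a(t)v_0+\mathsf m(t)$. Here $\mathsf m$ is linear in $\zeta$, and $|\mathsf m'|\lesssim\eta|\zeta|$. Each coordinate has variance $\varsigma(t)=\sigma^2\|(1-\Pi)a(t-\cdot)\|_{L^2}^2$. On the support of $\chi$,
$$\varsigma(t)\asymp\ell^2\tau_t^2,\qquad|\varsigma'(t)|\lesssim\ell^2\tau_t/\Delta .$$
The upper bounds follow from $(1-\Pi)a(\Delta-\cdot)=0$. For the lower bound, let $q_5$ be the multiple of $x^2(2-x)^2(x-1)$ with $q_5(t/\Delta)=1$. The corresponding perturbation in (3.5) fixes $\mathcal G$, moves $X_t$ by $\ell$, and has Cameron–Martin norm $\lesssim1/\tau_t$. The Cauchy–Schwarz inequality gives $\ell\lesssim\varsigma(t)^{1/2}/\tau_t$.

By (4.3), the mode $\hat\xi e^{i\xi\cdot x}$ contributes
$$e^{i\xi\cdot X_0}\int e^{ia(t)\xi\cdot v_0}g(t)\,dt,\qquad g=\chi\,e^{i\xi\cdot\mathsf m-|\xi|^2\varsigma/2}\,(\hat\xi\cdot\mathsf n-i|\xi|\varkappa).$$
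Put $\lambda=\ell|\xi|$. The exponential in $g$ has modulus at most $e^{-c\lambda^2\tau_t^2}$. Its exponent has derivative $\lesssim(\lambda|\zeta|+\lambda^2\tau_t)/\Delta$. The last factor is $\lesssim(|\zeta|+\lambda\tau_t)/\eta$, with derivative $\lesssim(|\zeta|+\lambda)/\ell$. Integrating these bounds gives
$$\int|g|\,dt\lesssim\frac{\eta(1+|\zeta|)}{1+\lambda},\qquad\operatorname{TV}(g)\lesssim\frac{(1+|\zeta|)^2}{\eta}.$$
Combining the first bound with an integration by parts in $t$, the contribution has modulus at most
$$C\eta(1+|\zeta|)^2\min\Big\{\frac1{1+\lambda},\frac1{\Delta|\xi\cdot v_0|}\Big\}.$$
The variable $v_0$ is independent of $\zeta$. The mean square of the minimum is
$$\lesssim\frac1{(1+\lambda)^2+(1+\lambda)\Delta|\xi|}\le\frac1{w(|\xi|)} .$$
Different modes are orthogonal under averaging over $X_0$. So the free term contributes $\lesssim\Delta\|h\|^2/w(J)$ to (4.4).

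**Step 5: the remainder.** Since $dW=dB-\sigma^{-1}F\,dt$, formula (4.3) expresses the remainder as
$$\int\chi\,\mathbb E_0\big[h(X_t)\cdot Q^0_t+\tau_t\,\ell\operatorname{div}h(X_t)\,Q_t^1\bigm|\mathcal G\big]dt .$$
Here, by Lemma 3.6,
$$Q^0_t=(\Lambda-1)\mathsf n(t)+D_t^\perp\Lambda-\sigma^{-1}\Lambda F(X_t)=O_2(1),\qquad Q_t^1=-\frac{\varkappa(t)(\Lambda-1)}{\ell\tau_t}=O_3(1).$$
Put $\lambda=\ell J$. A function in block $J$ is $\ell\operatorname{div}$ of a field in that block, whose norm is at most $C/\lambda$ times its own. Since $q_5$ fixes $\mathcal G$, formula (3.5) with $q_5$ holds conditionally on $\mathcal G$. Each integration by parts thus gains a factor $C/(\lambda\tau_t)$.

For the term containing $Q^m_t$, integrate by parts either $m+2$ times or not at all. Then use $\mathbb E_0[e^{C|\zeta|}|f(X_t)Q|^2]\lesssim\|f\|^2$, valid for $Q=O_0(1)$. The weighted $L^2$ norm of the remainder is at most
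$$C\Delta\|h\|\sum_{m=0}^1\int_0^1(\lambda\tau)^m\min\{1,(\lambda\tau)^{-m-2}\}\,d\tau\lesssim\frac{\Delta\|h\|}{1+\lambda}.$$
Its square is $\lesssim\Delta\|h\|^2/w(J)$, because $w(J)\lesssim(1+\lambda)^2/\Delta$. This proves (4.2), and hence the proposition. ∎

## 5 Final remarks and future work

Theorem 3.4 applies to any finite-dimensional model for the potential. It therefore covers several particle types, external fields and many-body terms at equilibrium. For long trajectories, the upper bound only uses that the initial law has a bounded density relative to $\mu_V$, so the initial velocities need not be thermal.

The analysis has limitations. The constants are not uniform in $N$, the forces are periodic and conservative, and $\gamma$, $\sigma$ and $s$ are known. The condition $s\ge3$ comes from the three integrations by parts and may not be necessary. For short trajectories out of equilibrium, the estimator searches a net and is not computationally efficient. An efficient procedure in that setting, velocity-dependent interactions and measurement noise remain to be studied.

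## Appendix: proof of Lemma 2.1

**Interaction kernels.** If $\psi$ is even and bounded in $W^{3,\infty}(\mathbb R)$, then $\psi(|y|)$ is bounded in $W^{3,\infty}(\mathbb R^d)$. To see this near the origin, subtract the even quadratic Taylor polynomial of $\psi$. Hence $V_\psi$ is bounded in $W^{4,\infty}$ when $\psi$ is also supported in $[-R',R']$.

(a) Let $E_k$ consist of the $V_\psi$ with $\psi$ an even spline of degree $\lceil s\rceil+1$, with knots $(R/k)\mathbb Z$ and support in $[-R',R']$. For $k\ge k_0$, the symmetrized quasi-interpolant of $\phi$ is such a spline. It has uniform error $\lesssim k^{-s}$ and bounded $W^{3,\infty}$ norm [22]. This fixes $S_0$. Scaling and equivalence of norms for polynomials on each cell give
$$\|V_\psi\|_2^2\lesssim\int_0^{R'}(\psi^2+r^2\psi'^2)r^{d-1}dr\lesssim k^2\int_0^{R'}\psi^2r^{d+1}dr\asymp k^2\|V_\psi\|_1^2 .$$

(b) Normalize $\Phi(R)=0$, and put $\Phi_1(r)=\int_r^R\Phi$ and $\hat y=y/|y|$. Then
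$$\Phi(|y|)=-\operatorname{div}(\Phi_1(|y|)\hat y)+\Phi_1(|y|)\operatorname{div}\hat y .$$
The measure $\operatorname{div}\hat y$ is $(d-1)/|y|$ for $d\ge2$ and $2\delta_0$ for $d=1$. Sobolev embedding therefore gives $\|V_\phi\|_{-1}\lesssim\|\Phi_1\|_\infty$. Also $\|V_\phi\|_2\lesssim\|\phi\|_{C^1}$.

A Hölder ball of order $r$ in dimension $d_*$ has uniform metric entropy $\lesssim\epsilon^{-d_*/r}$ at radius $\epsilon$ [10]. Cover the kernels in $C^1$ at radius $k^{1-s}$. Cover the functions $\Phi_1$, which are bounded in $C^{s+2}[0,R]$, uniformly at radius $k^{-s-2}$. Each cover has logarithmic size $\lesssim k$. Choose one kernel from each nonempty cell of their common refinement.

(c) Fix a nonzero $g\in C_c^\infty(-1,1)$, and points $r_j\in[R/3,2R/3]$ spaced by $4/k$. Let $H^j$ have pair potential
$$\Phi^j(|y|)=c\,k^{-s-2}\operatorname{div}\big(g(k(|y|-r_j))\,\hat y\big).$$
The kernels $(\Phi^j)'/r$ have disjoint supports and leading term $ck^{-s}g''(k(r-r_j))/r$. For small $c$ and large $k_0$, the claims follow from scaling, the divergence form and (2.2).

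**General potentials.** For (a), use trigonometric polynomials of coordinate degree at most $2k$ and de la Vallée Poussin means. For (b), cover $\nabla^2V$ uniformly at radius $k^{1-s}$, and cover $\nabla(\operatorname{div}\nabla)^{-1}V$ uniformly at radius $k^{-s-2}$. These are bounded in the Hölder–Zygmund spaces of orders $s-1$ and $s+2$, so both covers have logarithmic size $\lesssim k^n$ [10]. For (c), take $H^j=ck^{-s-2}\partial_1[g(k(x-x_j))]$, with $g$ a smooth bump and $\asymp k^n$ well-separated supports. ∎
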